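\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}}
\newcommand{\coh}{\mathsf{COH}}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\srt}{\mathsf{SRT}}
\newcommand{\ts}{\mathsf{TS}}
\newcommand{\sts}{\mathsf{STS}}
\newcommand{\tto}{\mathsf{TT}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Qsf}{\mathsf{Q}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Wcal}{\mathcal{W}}

\title{Coloring hyperimmunities in reverse mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

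\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Patey's theorem that Ramsey's theorem gets strictly harder under computable reducibility as the number of colors grows, together with his exact count of the applications needed to make up for the missing colors. The proof rests on one density lemma, by which a computable coloring of pairs assigns a color to each hyperimmune function. It uses no cohesive set, no disjunctive requirement and no induction on the number of colors. With no further forcing, the same lemma gives the strictness of the thin set hierarchy for pairs and separates Ramsey's theorem for pairs from the tree theorem.
\end{abstract}

\section{Introduction}

\subsection{The subject}

Ramsey's theorem $\rt^n_k$ provides each coloring $f:[\omega]^n\to k$ with an infinite homogeneous set. We write $\srt^n_k$ when only \emph{stable} colorings are allowed, namely those for which every limit $\lim_s f(\sigma,s)$ exists. Over $\rca$, the value of $k\geq 2$ is irrelevant, because a statement may be invoked several times. Mileti~\cite{Mil04} and Dorais et al.~\cite{DDH16} raised forms of the question whether one invocation is enough, and Hirschfeldt and Jockusch~\cite{HJ16} asked for the exact number.

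\begin{definition}[Reductions]
Let $\Psf$ and $\Qsf$ be $\Pi^1_2$ statements. In the \emph{reduction game}, Player~1 opens with a $\Psf$-instance $X_0$. Once $X_0,\dots,X_t$ have been played, Player~2 uses their join as an oracle. She either wins by computing a solution to $X_0$, or computes a $\Qsf$-instance, to which Player~1 replies with a solution $X_{t+1}$. We write $\Psf\leq^m_\omega\Qsf$ if she has a strategy that wins after submitting at most $m$ instances. \emph{Computable reducibility} $\Psf\leq_c\Qsf$ is the case of a single instance.
\end{definition}

These questions are settled by the following theorem, the first result announced in the abstract of Patey's thesis~\cite{Pat16a}.

\begin{theorem}[Patey]\label{thm:main}
Fix $k>\ell\geq 2$, and let $m$ be least such that $k\leq\ell^m$.
\begin{itemize}
\item[(i)] If $n\geq 3$, then $\rt^n_k\leq^2_\omega\rt^n_\ell$.
\item[(ii)] If $n\geq 2$, then $\srt^n_k\not\leq_c\rt^n_\ell$.
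\item[(iii)] $\rt^2_k\leq^m_\omega\rt^2_\ell$.
\item[(iv)] $\srt^2_k\not\leq^{m-1}_\omega\rt^2_\ell$.
\end{itemize}
\end{theorem}

The thesis defines $m$ by the equivalent recursion $m_{1,\ell}=0$, $m_{k,\ell}=1+m_{\lceil k/\ell\rceil,\ell}$.

\subsection{Main contributions}

The difficulty lies in items (ii) and (iv). Following Patey, we obtain them by preserving hyperimmunity. Say that $h$ \emph{bounds} $g$ if $h(x)\geq g(x)$ for all $x$. A function is \emph{$Z$-hyperimmune} if no $Z$-computable function bounds it.

The existing proof~\cite{Pat16a,Pat16b} has two layers of forcing. The first builds a cohesive set, which turns the coloring into a non-effective partition. The second builds $\ell$ sets at once under disjunctive requirements. It needs an induction on $\ell$ to make the sets infinite, and a pairing argument to find a successful one afterwards. We replace all of this by the following theorem, in which the colors are chosen before any set is built.

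\begin{theorem}\label{thm:coloring}
Let $f:[\omega]^2\to\ell$ be $Z$-computable. One can assign a color $\gamma(g)<\ell$ to every $Z$-hyperimmune function $g$ so that the following holds. For every non-empty countable family $\Gcal$ of $Z$-hyperimmune functions, there is an infinite set $H$ such that
\[
f([H]^2)\subseteq\gamma(\Gcal)\qquad\text{and}\qquad\text{every $g\in\Gcal$ is $Z\oplus H$-hyperimmune.}
\]
Moreover, $H$ can be taken cohesive for the $Z$-computable sets.
\end{theorem}

The last sentence means that each $Z$-computable set or its complement contains all but finitely many elements of $H$. The proof builds one set, under one kind of requirement, and the set is automatically infinite.

Two other main results of the thesis follow by changing the pigeonhole argument applied to $\gamma$. One is the strictness of the thin set hierarchy for pairs, which has its own forcing in~\cite{Pat16a}. The other is the separation from the tree theorem, for which~\cite{Pat16a} introduces a fairness property and proves three preservation theorems. We do not treat the results of the thesis on free sets or on Liu's theorem.

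Several ideas below come from earlier work. The use of hyperimmunity, the hard instances of $\srt^n_k$, and the descent from $n$-tuples to pairs are Patey's. Quantifying over all partitions in order to decide a $\Sigma^0_1$ fact is due to Cholak, Jockusch and Slaman~\cite{CJS01}; see also~\cite{DJ09}. Forcing directly on pairs with reservoirs in a Scott set goes back to Seetapun~\cite{SS95}, who builds one set for each color. Mathias forcing along an ultrafilter is classical~\cite{Mat77}, and Monin and Patey~\cite{MP21} use a related device, cohesive classes over a Scott set. Our contribution is to combine these ideas so that the forcings for different colors become independent of each other (Lemma~\ref{lem:core}), and to derive all three separations from the resulting statement.

\subsection{Structure of this paper}

After a preamble, Section~\ref{sect:upper} proves items (i) and (iii). Section~\ref{sect:core} proves Theorem~\ref{thm:coloring}, and Section~\ref{sect:lower} deduces items (ii) and (iv). The two other separations are in Sections~\ref{sect:thin} and~\ref{sect:tree}.

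\section{Preamble}

We write $P\gg X$ if $P$ computes a member of every non-empty $\Pi^{0,X}_1$ class in $\ell^\omega$, for all $\ell$. In particular, $P$ computes $X$. Besides Ramsey's theorem, we use three classical facts.
\begin{itemize}
\item \emph{The hyperimmune-free basis theorem}~\cite{JS72}. Each non-empty $\Pi^{0,X}_1$ class in $\ell^\omega$ has a member $P$ such that every $X\oplus P$-computable function is bounded by an $X$-computable one.
\item \emph{The low basis theorem}~\cite{JS72}. For each $X$, there is some $P\gg X$ with $P'\leq_T X'$.
\item \emph{The limit lemma}~\cite{Sho59}, iterated. Each $\emptyset^{(n-1)}$-computable $B:\omega\to k$ can be written $B(x)=\lim_{s_1}\cdots\lim_{s_{n-1}}b(x,s_1,\dots,s_{n-1})$, where $b:[\omega]^n\to k$ is computable and all the limits exist.
\end{itemize}

When an infinite set $Y$ is computable from the current oracle, we treat a coloring of $[Y]^n$ as a coloring of $[\omega]^n$, through the increasing enumeration of $Y$.

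An infinite set $Y$ is \emph{prehomogeneous} for $f:[\omega]^{n+1}\to\ell$ if, for each $\sigma\in[Y]^n$, the color $f(\sigma,y)$ is the same for all $y\in Y$ above $\sigma$. This defines an $f\oplus Y$-computable \emph{induced coloring} of $[Y]^n$, whose homogeneous sets are $f$-homogeneous.

\section{Trading colors for applications}\label{sect:upper}

We begin with the positive items. The two colorings used for (i) are of a familiar kind; compare~\cite{Joc72,HJ16} for the first and~\cite{BR17} for the second.

\begin{proof}[Proof of Theorem~\ref{thm:main}, item (i)]
Given $f:[\omega]^n\to k$, let $u(x_1,\dots,x_n)=1$ if $f(\sigma,x_2)=f(\sigma,x_3)$ for every $(n-1)$-element set $\sigma\subseteq[0,x_1]$, and let $u$ be $0$ otherwise. By the pigeonhole principle, $u$ takes the value $1$ on every infinite set. An infinite $u$-homogeneous set $Y$ therefore has color $1$, so it is prehomogeneous for $f$. Let $\tilde f$ be the induced coloring of $[Y]^{n-1}$.

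For $\tau\in[Y]^n$, let $v(\tau)=1$ if $\tilde f$ is constant on $[\tau]^{n-1}$, and let $v(\tau)=0$ otherwise. By Ramsey's theorem, an infinite $v$-homogeneous set $H\subseteq Y$ has color $1$. Hence exchanging one element of a member of $[H]^{n-1}$ does not alter its $\tilde f$-color. Any two members are linked by such exchanges, so $H$ is homogeneous for $\tilde f$, and thus for $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item (iii)]
Write the $k$ colors in base $\ell$ with $m$ digits. The $t$th application of $\rt^2_\ell$, made inside the set returned by the previous one, makes the $t$th digit constant.
\end{proof}

\section{The colors of hyperimmune functions}\label{sect:core}

Theorem~\ref{thm:coloring} contains Patey's preservation theorem as a special case.

\begin{corollary}\label{cor:pigeon}
Let $g_0,\dots,g_{k-1}$ be $Z$-hyperimmune, with $k\geq 1$. Each $Z$-computable $f:[\omega]^2\to\ell$ has an infinite homogeneous set $H$ such that $g_j$ is $Z\oplus H$-hyperimmune for at least $k/\ell$ indices $j$.
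\end{corollary}
\begin{proof}
At least $k/\ell$ of the $g_j$ receive the same color. Let $\Gcal$ consist of these.
\end{proof}

We now prove Theorem~\ref{thm:coloring}. Fix $Z$ and $f$.

\subsection{The forcing notion}

Apply the hyperimmune-free basis theorem $\omega$ times, each time relative to the join of $Z$ and the sets obtained so far. With the usual bookkeeping, this yields a countable Turing ideal $\Scal\ni Z$ such that
\begin{itemize}
\item[(S1)] every non-empty $\Pi^{0,X}_1$ class in $\ell^\omega$, with $X\in\Scal$, has a member in $\Scal$;
\item[(S2)] every function in $\Scal$ is bounded by a $Z$-computable function.
\end{itemize}
Fix a non-principal ultrafilter $\Ucal$ on $\omega$, and call the members of $\Scal\cap\Ucal$ \emph{large}. Large sets are closed under finite intersections and finite changes, and every coloring $\chi:\omega\to\ell$ in $\Scal$ has a large color class. Let $f^*(a)$ be the color $c$ for which $\{y>a: f(a,y)=c\}$ is large. The function $f^*$ need not belong to $\Scal$.

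\begin{definition}[Condition]
Let $I$ be a set of colors. An \emph{$I$-condition} is a pair $(F,X)$, where $F$ is finite, $X$ is large, $F<X$, and $f(a,y)\in I$ whenever $a\in F$, $y\in F\cup X$ and $a<y$. A \emph{candidate} of this condition is a finite set $E$ with $F\subseteq E\subseteq F\cup X$ and $f([E]^2)\subseteq I$. An \emph{extension} of it is an $I$-condition $(E,Y)$ such that $E$ is a candidate and $Y\subseteq X$.
\end{definition}

For a finite set $E$, we write $\Phi_e^E(x)$ for the computation with oracle $Z\oplus E$, declared divergent if it queries $E$ about a number larger than all the elements of $E$. A convergent computation is thus unchanged in any set having $E$ as an initial segment.

\begin{definition}[Forcing]
A condition \emph{forces $\Rcal_{e,g}$} if there is some $x$ such that every candidate $E$ with $\Phi_e^E(x){\downarrow}$ satisfies $\Phi_e^E(x)<g(x)$.
\end{definition}

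This property passes to extensions, since an extension has no new candidates.

\subsection{Forcing preservation}

\begin{lemma}\label{lem:core}
Every $Z$-hyperimmune function $g$ has a color $\gamma(g)$ such that, for all $I\ni\gamma(g)$ and all $e$, every $I$-condition has an extension forcing $\Rcal_{e,g}$.
\end{lemma}
\begin{proof}
Suppose that every color $c<\ell$ fails. Choose a set $I_c\ni c$, an index $e_c$, and an $I_c$-condition $p_c=(F_c,X_c)$ with no extension forcing $\Rcal_{e_c,g}$. Let
\[
W_x=\{(c,E): c<\ell,\ E\text{ is a candidate of }p_c,\ \Phi_{e_c}^E(x){\downarrow}\}.
\]
The sets $W_x$ are uniformly c.e.\ in $X=Z\oplus X_0\oplus\dots\oplus X_{\ell-1}\in\Scal$. To each pair $(c,E)$, associate the clopen set
\[
\Ocal_{c,E}=\{\chi\in\ell^\omega:\chi(a)=c\text{ for all }a\in E\smallsetminus F_c\}.
\]

For each $x$, the sets $\Ocal_{c,E}$ with $(c,E)\in W_x$ cover $\ell^\omega$. Otherwise, by (S1), they miss some $\chi\in\Scal$. Let $c$ be such that $\chi^{-1}(c)$ is large. Then $(F_c,X_c\cap\chi^{-1}(c))$ extends $p_c$, and none of its candidates makes $\Phi_{e_c}$ converge on $x$. It therefore forces $\Rcal_{e_c,g}$, contrary to the choice of $p_c$.

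By compactness, $X$ can enumerate $W_x$ until a finite subcover appears. Let $h(x)$ be the largest of the values $\Phi_{e_c}^E(x)$ in this subcover. Then $h\in\Scal$, so by (S2) there is some $x$ with $h(x)<g(x)$. The subcover for this $x$ has a member $\Ocal_{c,E}$ containing $f^*$. Hence
\[
Y=\{y\in X_c: E<y\text{ and }f(a,y)=c\text{ for all }a\in E\smallsetminus F_c\}
\]
is large. As $c\in I_c$, the pair $(E,Y)$ is an $I_c$-condition extending $p_c$. It forces $\Rcal_{e_c,g}$, because $\Phi_{e_c}^E(x){\downarrow}\leq h(x)<g(x)$. This again contradicts the choice of $p_c$.
\end{proof}

\subsection{Construction}

\begin{proof}[Proof of Theorem~\ref{thm:coloring}]
Let $I=\gamma(\Gcal)$. Starting from $(\emptyset,\omega)$, use Lemma~\ref{lem:core} to choose a descending sequence of $I$-conditions $(F_s,X_s)$ which eventually forces $\Rcal_{e,g}$ for each $e$ and each $g\in\Gcal$. Let $H=\bigcup_sF_s$. Then $f([H]^2)\subseteq I$.

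Suppose that $H$ is finite. Let $\Phi_e$ return, on every input, the least element of the oracle lying above $H$. Take $g\in\Gcal$ and a stage $s$ at which $F_s=H$ and $\Rcal_{e,g}$ is forced, say with witness $x$. For $y\in X_s$ with $y\geq g(x)$, the candidate $H\cup\{y\}$ gives the value $y$ on input $x$, a contradiction.

So $H$ is infinite, and for each $s$, all its sufficiently long initial segments are candidates of $(F_s,X_s)$. If $\Phi_e^{Z\oplus H}$ is total and $g\in\Gcal$, it follows that $\Phi_e^{Z\oplus H}(x)<g(x)$ for some $x$. Thus $g$ is $Z\oplus H$-hyperimmune.

To get cohesiveness, also intersect $X_s$ at stage $s$ with the $s$th large set. This suffices, since each $Z$-computable set is large or has a large complement.
\end{proof}

\section{Lower bounds on the number of applications}\label{sect:lower}

All our hard instances come from one finite extension argument.

\begin{lemma}\label{lem:instance}
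Fix a set $Z$, some $k\geq 2$, and a uniformly computable list, finite or infinite, of colorings $\pi_j:\omega\to k$. There are a $Z'$-computable $B:\omega\to k$ and $Z$-hyperimmune functions $g_j$ such that every infinite subset of $\{y:B(y)\neq\pi_j(y)\}$ computes a bound for $g_j$.
\end{lemma}
\begin{proof}
Treat the pairs $(e,j)$ in turn, with $B$ already defined on an interval $[0,x)$. Using $Z'$, choose $y>x$ which also exceeds $\Phi_e^Z(x)$ if this computation halts. Make $B$ agree with $\pi_j$ on $[x,y)$ and disagree with it at $y$.

Let $g_j(x)$ be the least $y\geq x$ with $B(y)\neq\pi_j(y)$. This function is total, and the step for $(e,j)$ prevents $\Phi_e^Z$ from bounding it. An infinite set of disagreements bounds $g_j(x)$ by its least element above $x$.
\end{proof}

\begin{corollary}\label{cor:instance}
Let $n,k\geq 2$ and $Z'\leq_T\emptyset^{(n-1)}$. There are a stable computable $b:[\omega]^n\to k$ and $Z$-hyperimmune functions $g_0,\dots,g_{k-1}$ such that every infinite set $H$ with $j\notin b([H]^n)$ computes a bound for $g_j$. In particular, if $g_j$ is $X$-hyperimmune for two indices $j$, then $X$ computes no infinite $b$-homogeneous set.
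\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:instance} with $\pi_j$ constantly equal to $j$, for $j<k$, and let $b$ approximate $B$ as in the limit lemma. Taking the limits along an infinite set $H$ shows that $B(H)\subseteq b([H]^n)$. So if $b$ omits $j$ on $H$, then $B$ and $\pi_j$ disagree everywhere on $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item (iv)]
Take $b$ and $g_0,\dots,g_{k-1}$ from Corollary~\ref{cor:instance}, with $n=2$ and $Z=\emptyset$. Player~1 opens with $X_0=b$. By Corollary~\ref{cor:pigeon}, he can reply so that, for each $t$, at least $k/\ell^t$ of the $g_j$ are $X_0\oplus\dots\oplus X_t$-hyperimmune. For $t\leq m-1$, we have $k/\ell^t>1$. Two of the functions then survive, and Player~2 cannot compute a solution to $b$.
\end{proof}

For longer tuples, we use a lemma of Jockusch~\cite{Joc72}, whose proof we recall.

\begin{lemma}\label{lem:prehom}
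If $f:[\omega]^{n+1}\to\ell$ is $X$-computable and $P\gg X'$, then $P$ computes a prehomogeneous set for $f$.
\end{lemma}
\begin{proof}
Consider the colorings $\varphi:[\omega]^n\to\ell$ such that, for each $t$, some $y>t$ satisfies $f(\sigma,y)=\varphi(\sigma)$ for all $n$-element sets $\sigma\subseteq[0,t]$. They form a $\Pi^{0,X'}_1$ class. It is non-empty, since it contains the limit of $f(\cdot,y)$ along any non-principal ultrafilter. So $P$ computes a member $\varphi$. Let $y_0=0$, and let $y_{i+1}$ be the least witness $y$ for $t=y_i$. The set $\{y_i:i\in\omega\}$ is $P$-computable and prehomogeneous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item (ii)]
Let $P_0=\emptyset$, and by the low basis theorem choose $P_{r+1}\gg P_r'$ with $P_{r+1}'\leq_T P_r''$. By induction, $P_r'\leq_T\emptyset^{(r+1)}$. We may therefore take $b$ and $g_0,\dots,g_{k-1}$ from Corollary~\ref{cor:instance} with $Z=P_{n-2}$.

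Let $f:[\omega]^n\to\ell$ be $b$-computable, that is, computable. Apply Lemma~\ref{lem:prehom} $n-2$ times, with $P_1,\dots,P_{n-2}$, passing each time to the induced coloring. This gives a $Z$-computable $\ell$-coloring of the pairs of an infinite $Z$-computable set, whose homogeneous sets are $f$-homogeneous. Since $k>\ell$, Corollary~\ref{cor:pigeon} yields an infinite $f$-homogeneous set $H$ such that two of the $g_j$ are $Z\oplus H$-hyperimmune. Hence $b\oplus H$ computes no solution to $b$.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete.

\section{The hierarchy of thin set theorems}\label{sect:thin}

Let $\Wcal$ be a class of sets which contains $\emptyset$ and is closed downward under $\leq_T$. A statement \emph{preserves} $\Wcal$ if, for each $Z\in\Wcal$, every $Z$-computable instance has a solution $Y$ with $Z\oplus Y\in\Wcal$. Given countably many such statements, solving their instances one after the other produces an $\omega$-model of $\rca$ and of these statements which is included in $\Wcal$. Any statement having a computable instance with no solution in $\Wcal$ fails in this model.

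The thin set theorem $\ts^2_k$ asks for an infinite set on which a given coloring $f:[\omega]^2\to k$ omits some color, and $\sts^2_k$ is its stable version. As usual, $\coh$ asks for a cohesive set for a given sequence of sets, and $\wkl$ asks for a path through an infinite binary tree.

\begin{theorem}[Patey~\cite{Pat16a}]
If $k\geq 2$, then $\rca+\wkl+\coh+\ts^2_{k+1}\nvdash\sts^2_k$.
\end{theorem}
\begin{proof}
Take $b$ and $\Gcal=\{g_0,\dots,g_{k-1}\}$ from Corollary~\ref{cor:instance}, with $n=2$ and $Z=\emptyset$. Let $\Wcal$ consist of the sets relative to which all the $g_j$ are hyperimmune. Then $\Wcal$ contains no infinite thin set for $b$. The hyperimmune-free basis theorem shows that $\wkl$ preserves $\Wcal$. So does $\ts^2_{k+1}$ by Theorem~\ref{thm:coloring}, since $\gamma(\Gcal)$ has at most $k$ elements. So does $\coh$, by the last sentence of the same theorem.
\end{proof}

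\section{Ramsey's theorem and the tree theorem}\label{sect:tree}

A \emph{copy} is a subset of $2^{<\omega}$ which is isomorphic to $2^{<\omega}$ under the prefix order. The tree theorem $\tto^2_2$ says that each $2$-coloring of the pairs $\sigma\prec\tau$ is constant on some copy. Patey separated it from Ramsey's theorem for pairs, and Dzhafarov and Patey~\cite{DP17} gave a second proof through a theorem of Erd\H{o}s and Rado. Here we only need a partition regular notion of size for families of hyperimmune functions.

\begin{definition}[Rich family]
A \emph{branch} of a copy $T$ is a real with infinitely many initial segments in $T$. A clopen set $C\subseteq 2^\omega$ \emph{splits} $T$ if $T$ has a branch in $C$ and a branch outside $C$. A family of clopen sets is \emph{rich} if, for every finite list of copies, it has a member splitting all of them.
\end{definition}

The family of all clopen sets is rich. Indeed, each copy has infinitely many branches, so we can pick two for each copy in the list, all distinct, and separate the first ones from the second ones by a clopen set. Moreover, when a rich family is divided into finitely many parts, one part is rich. Otherwise, the lists witnessing the failure of the parts would combine into a list witnessing the failure of the whole.

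\begin{theorem}[Patey~\cite{Pat16a}]
$\rca+\wkl+(\forall\ell)\,\rt^2_\ell\nvdash\tto^2_2$.
\end{theorem}
\begin{proof}
Identify $2^{<\omega}$ computably with $\omega$. For each clopen set $C$, let $\pi_C(\sigma)=1$ if $\sigma0^\omega\in C$, and let $\pi_C(\sigma)=0$ otherwise. Lemma~\ref{lem:instance}, with $Z=\emptyset$, gives a $\Delta^0_2$ coloring $B:2^{<\omega}\to 2$ and hyperimmune functions $g_C$. Let
\[
\Wcal=\bigl\{Z:\{C: g_C\text{ is $Z$-hyperimmune}\}\text{ is rich}\bigr\}.
\]
This class contains $\emptyset$ and is closed downward. The hyperimmune-free basis theorem shows that $\wkl$ preserves it. For $\rt^2_\ell$, divide the rich family according to $\gamma(g_C)$, and apply Theorem~\ref{thm:coloring} to the functions indexed by a rich part.

Write $B(\sigma)=\lim_s b(\sigma,s)$ with $b$ computable, and give the pair $\sigma\prec\tau$ the color $b(\sigma,|\tau|)$. If a copy $T$ is homogeneous with color $c$, then $B$ is constantly $c$ on $T$. Suppose that $C$ splits $T$. Along some branch of $T$, the value of $\pi_C$ is eventually $1-c$. So $\{\sigma\in T:\pi_C(\sigma)\neq c\}$ is an infinite $T$-computable set on which $B$ and $\pi_C$ disagree, and $g_C$ is not $T$-hyperimmune. Thus no member of $\{C:g_C\text{ is $T$-hyperimmune}\}$ splits $T$, and $T\notin\Wcal$.
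\end{proof}

\begin{thebibliography}{DDH+16}

\bibitem[BR17]{BR17}
V.~Brattka and T.~Rakotoniaina.
On the uniform computational content of Ramsey's theorem.
\emph{J. Symb. Log.} 82 (2017), 1278--1316.

\bibitem[CJS01]{CJS01}
P.~A. Cholak, C.~G. Jockusch, and T.~A. Slaman.
On the strength of Ramsey's theorem for pairs.
\emph{J. Symb. Log.} 66 (2001), 1--55.

\bibitem[DDH+16]{DDH16}
F.~G. Dorais, D.~D. Dzhafarov, J.~L. Hirst, J.~R. Mileti, and P.~Shafer.
On uniform relationships between combinatorial problems.
\emph{Trans. Amer. Math. Soc.} 368 (2016), 1321--1359.

\bibitem[DJ09]{DJ09}
D.~D. Dzhafarov and C.~G. Jockusch.
Ramsey's theorem and cone avoidance.
\emph{J. Symb. Log.} 74 (2009), 557--578.

\bibitem[DP17]{DP17}
D.~D. Dzhafarov and L.~Patey.
Coloring trees in reverse mathematics.
\emph{Adv. Math.} 318 (2017), 497--514.

\bibitem[HJ16]{HJ16}
D.~R. Hirschfeldt and C.~G. Jockusch.
On notions of computability-theoretic reduction between $\Pi^1_2$ principles.
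\emph{J. Math. Log.} 16 (2016), 1650002.

\bibitem[Joc72]{Joc72}
C.~G. Jockusch.
Ramsey's theorem and recursion theory.
\emph{J. Symb. Log.} 37 (1972), 268--280.

\bibitem[JS72]{JS72}
C.~G. Jockusch and R.~I. Soare.
$\Pi^0_1$ classes and degrees of theories.
\emph{Trans. Amer. Math. Soc.} 173 (1972), 33--56.

\bibitem[Mat77]{Mat77}
A.~R.~D. Mathias.
Happy families.
\emph{Ann. Math. Logic} 12 (1977), 59--111.

\bibitem[Mil04]{Mil04}
J.~R. Mileti.
\emph{Partition theorems and computability theory}.
Ph.D. thesis, University of Illinois at Urbana-Champaign, 2004.

\bibitem[MP21]{MP21}
B.~Monin and L.~Patey.
The weakness of the pigeonhole principle under hyperarithmetical reductions.
\emph{J. Math. Log.} 21 (2021), 2150013.

\bibitem[Pat16a]{Pat16a}
L.~Patey.
\emph{The reverse mathematics of Ramsey-type theorems}.
Ph.D. thesis, Universit\'e Paris Diderot, 2016. arXiv:1601.04428.

\bibitem[Pat16b]{Pat16b}
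L.~Patey.
The weakness of being cohesive, thin or free in reverse mathematics.
\emph{Israel J. Math.} 216 (2016), 905--955.

\bibitem[SS95]{SS95}
D.~Seetapun and T.~A. Slaman.
On the strength of Ramsey's theorem.
\emph{Notre Dame J. Formal Logic} 36 (1995), 570--582.

\bibitem[Sho59]{Sho59}
J.~R. Shoenfield.
On degrees of unsolvability.
\emph{Ann. of Math.} 69 (1959), 644--653.

\end{thebibliography}

\end{document}
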